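\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hash}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}

\title{Explicit Permutations with Asymptotically Optimal Contention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The contention of a family of permutations of $[n]$ is their total number of left-to-right maxima, under the linear order on $[n]$ that makes this total largest. Any $n$ permutations have contention at least $n\ln n$. We construct, in deterministic polynomial time, $n$ permutations of $[n]$ with contention $(1+o(1))\cdot n\ln n$.

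The same family has $d$-contention $O(nd\log(2n/d))$ simultaneously for all $1\le d\le n$, which is optimal up to the constant factor.

Anderson and Woll [STOC'91, SIAM Journal on Computing'97] proved by the probabilistic method that contention $(3+o(1))\cdot n\ln n$ is attainable, and left open the efficient construction of a family with contention $O(n\log n)$. Earlier explicit families had contention $O(n^{1+\varepsilon})$, due to Naor and Roth [Random Structures and Algorithms'95], and $n\cdot\mathrm{polylog}(n)$, due to Kowalski, Musial, and Shvartsman [ICDCS'05].
\end{abstract}
\clearpage

\section{Introduction}

The Write-All problem of Kanellakis and Shvartsman \cite{KS92} asks a group of unreliable processors to ensure that each task in a given collection is performed at least once. Together with its message-passing counterpart Do-All, it is a basic model of cooperation in distributed computing \cite{GS08}. Many deterministic algorithms for these problems give each processor a fixed permutation of the tasks \cite{AW97,Mal05,KS05}. This paper is about how to choose those permutations.

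Fix a linear order on $[n]$. An entry of a permutation is a \emph{left-to-right maximum}, or a \emph{record}, if it is larger than every entry before it. The \emph{contention} $\Cont(\Pi)$ of a family $\Pi$ of permutations is the maximum, over all linear orders, of the total number of records in the members of $\Pi$. To see its relevance, suppose that asynchronous processors follow their permutations and skip the tasks that they find completed. If tasks are ordered by the time of their first completion, then each processor executes only records. Hence $\Cont(\Pi)$ bounds the number of task executions under every schedule.

More generally, an entry is a \emph{$d$-record} if fewer than $d$ of the entries before it are larger. Counting $d$-records in place of records gives the \emph{$d$-contention} $\Cont_d(\Pi)$, which Kowalski and Shvartsman \cite{KS05} introduced to handle message delays.

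Under a uniformly random order, the $i^{\text{th}}$ entry of a permutation is a $d$-record with probability $\min\{1,d/i\}$. Thus, writing $H_n=1+\frac12+\cdots+\frac1n$, every family of $p$ permutations satisfies
\begin{equation}\label{eq:lower}
\Cont(\Pi)\ge pH_n\qquad\text{and}\qquad \Cont_d(\Pi)=\Omega\big(pd\log(2n/d)\big)\quad\text{for } 1\le d\le n.
\end{equation}
Anderson and Woll \cite{AW97}, who introduced contention, showed that some family of $n$ permutations has contention at most $3nH_n$. Their proof is probabilistic, and they obtain the family by exhaustive search. To the best of our knowledge, all polynomial-time constructions found since then lose an unbounded factor \cite{NR95,KMS05}. Can contention $O(n\log n)$ be achieved in polynomial time, and how close to $nH_n$ can one get?

\subsection{Our Contribution}

We answer both questions with an explicit family that asymptotically meets \eqref{eq:lower}.

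\begin{theorem}\label{thm:main}
For every sufficiently large $n$ and every $1\le p\le n$, there is a family $\Pi$ of $p$ permutations of $[n]$ for which the following hold.
\begin{itemize}
\item A deterministic algorithm, given $n$ and $p$, outputs $\Pi$ in $\poly(n)$ time.
\item The contention of $\Pi$ satisfies
\[
\Cont(\Pi)\le\Big(1+O\Big(\frac1{\log\log n}\Big)\Big)\,p\ln n+n\cdot 2^{(\log\log\log n)^{O(1)}}.
\]
In particular, if $p=n$, then $\Cont(\Pi)=(1+o(1))\,nH_n$.
\item If $p=n$, then $\Cont_d(\Pi)=O(nd\log(2n/d))$ for every $1\le d\le n$.
\end{itemize}
\end{theorem}

We are not aware of an earlier proof, even a non-constructive one, that the leading constant $1$ is attainable for $p=n$. The additive term in the theorem is $n(\log n)^{o(1)}$. Every nonempty family has contention at least $n$, as the order can be chosen to agree with one of its members. Hence the bound is within a factor $(\log n)^{o(1)}$ of optimal for all $p\le n$, and within a factor $1+o(1)$ when $p\ge n/(\log n)^{1-\varepsilon}$ for a fixed $\varepsilon>0$.

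Our construction imitates the following random process. Take numbers $k_0>k_1>\cdots>k_T=1$ in which consecutive terms have a large ratio $w$. In stage $j$, choose a random set of density somewhat above $1/k_j$ and write its elements in random order. The set chosen in stage $j-1$ is likely to contain one of the $k_{j-1}$ largest elements. If it does, only about $w$ elements of stage $j$ can be records, and about $\ln w$ of them are. Over all stages this gives about $T\ln w\approx\ln n$ records.

The sets can be derandomized with extractors, and the orders with hash functions of limited independence. The difficulty is that failures now become unavoidable. Given any $n/(2b)$ of the permutations, an adversary can place their first $b$ entries in the lower half of the order. We cannot afford to count every entry that is written after such a failure as a record.

We deal with this by assembling all the sets from one fixed collection of small \emph{blocks}. Each permutation traverses the blocks according to its own codeword from a code of large Ulam distance. Records shared by two permutations form a common subsequence, so two permutations share very few records inside a block. It will follow that the failures produce only $O(1)$ records per position of a block on average, over all stages together.

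\subsection{Related Works}

Anderson and Woll \cite{AW97} used low-contention families to solve Write-All with work $O(n^{1+\varepsilon})$, improving the exponent obtained in \cite{BKRS96}. Naor and Roth \cite{NR95} gave explicit families of contention $O(n^{1+\varepsilon})$. In \cite{KS05}, it is shown that there exist $p$ permutations whose $d$-contention is $O(n\log n+pd\log(2+n/d))$ for every $d$. Kowalski, Musial, and Shvartsman \cite{KMS05} gave polynomial-time constructions that come within polylogarithmic factors of the probabilistic bounds. We refer to \cite{GS08} for a detailed account of this line of work.

Families that are min-wise independent up to a constant factor \cite{BCFM00} have $O(\log n)$ records on average under every order, and they can be built from limited independence \cite{Mul96,Ind01}. Those constructions have size $n^{C}$ for a constant $C>1$, whereas only $n$ permutations are available to us.

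Our proof uses three published constructions as black boxes: Ramanujan graphs \cite{LPS88}, extractors \cite{RRV02}, and lossless expanders \cite{CRVW02}. It also adapts a graph construction of Wigderson and Zuckerman \cite{WZ99}, a construction of codes in the Ulam metric by Goldenberg, Habib, and Karthik \cite{GHK24}, and the sampling argument of Clarkson and Shor \cite{CS89}.

\section{Notations}

We write $[n]=\{0,\ldots,n-1\}$, use $\log$ for the logarithm to base $2$, and set $H_0=0$. All implicit constants are absolute, and $n$ is assumed to exceed a sufficiently large absolute constant. Families are indexed, so their members may repeat.

Let $N=2^\nu$ be the least power of two with $N\ge 2n$, and let $\lambda=\lceil\log\nu\rceil$. Thus $\lambda=\Theta(\log\log n)$, and any quantity of the form $2^{\lambda^{O(1)}}$ is $n^{o(1)}$.

A \emph{list} is a finite sequence over $[N]$, possibly with repetitions. Given a linear order on $[N]$, the \emph{rank} of the $k^{\text{th}}$ largest element is $k$, and $U_k$ denotes the set of elements of rank at most $k$. A record of a list is an entry strictly larger than all earlier entries. In particular, only the first occurrence of an element can be a record.

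From a list containing all of $[N]$ we obtain its \emph{induced permutation} of $[n]$ by keeping only the first occurrence of each element of $[n]$. We always extend a linear order on $[n]$ to $[N]$ by making the additional elements the smallest. The records of the induced permutation are then exactly the records of the list that have rank at most $n$.

\section{Construction of the Family}\label{sec:construction}

We describe the family in terms of five ingredients, whose quantitative properties are fixed in Section~\ref{sec:params}.

The first ingredient is a \emph{hash family} $\Hash$ of $m=n^{o(1)}$ functions from $[N]$ to $[R]$. Put $P=\lceil p/m\rceil$, and call the elements of $\Sigma=[P]\times\Hash$ \emph{seeds}. Since $p\le|\Sigma|<p+m\le N$, we can identify the seeds with distinct elements of $[N]$. The other ingredients are the following.
\begin{itemize}
\item A \emph{block code}, which assigns to each seed $s$ a permutation $c_s$ of $[\beta]$.
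\item A family $\B$ of \emph{blocks}. These are subsets of $[N]$, each of size at most $\beta$, that together cover $[N]$. For each block we fix an injection into $[\beta]$, so that every $c_s$ induces an ordering of every block.
\item \emph{Selectors} $A_j(a)\subseteq\B$, for $1\le j\le T$ and $a\in[P]$, where $A_T(a)=\B$.
\item Bipartite \emph{opening graphs} $G_1,\ldots,G_J$, each with both sides equal to $[N]$.
\end{itemize}

The list of a seed $s=(a,h)$ consists of an opening followed by $T$ stages. In the \emph{opening}, for $i=1,\ldots,J$ in turn, we write the neighbors of the left vertex $s$ in $G_i$, in any order. We call these entries the $i^{\text{th}}$ \emph{segment}.

\emph{Stage} $j$, for $j=1,\ldots,T$, consists of $R$ rounds, numbered $0,\ldots,R-1$. In round $r$ we go through the blocks of $A_j(a)$ in any order. For each such block $B$, we write the elements of
\[
\{x\in B: h(x)=r\}
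\]
in the ordering induced by $c_s$, and say that these entries are written \emph{for} $B$. Note that the set of elements written in stage $j$ is the union of the blocks in $A_j(a)$, so it does not depend on $h$.

Stage $T$ writes every element of $[N]$, so each list has an induced permutation. We let $\Pi$ consist of the induced permutations of the first $p$ seeds.

\section{Parameters of the Family}\label{sec:params}

Here we establish the first two assertions of Theorem~\ref{thm:main}. We list the required properties in the order in which the parameters are chosen. Section~\ref{sec:ingredients} constructs ingredients with these properties in $\poly(n)$ time.

Set $w=2^{\lambda^4}$ and $R=w^2$.
\begin{description}
\item[(P1)] The hash family has size $m=2^{O(\lambda^8)}$, and for every $S\subseteq[N]$ and $x\in[N]\setminus S$,
\[
\Pr_{h\in\Hash}\big[h(y)\ge h(x)\text{ for all }y\in S\big]\le\frac1{|S|+1}+\frac5R .
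\]
\end{description}
Let $\Delta=2^{O(\lambda^3)}$ be the parameter supplied by the construction of the selectors. It depends only on $\nu$, and $\Delta\ge1$. Put $Z=\nu\Delta$ and $Y=Zmw$. Since $Z=2^{O(\lambda^3)}$, we have $Z\le w/5$.
\begin{description}
\item[(P2)] We have $w\le\beta\le2^{O(\lambda^8)}$. For distinct seeds $s$ and $s'$, every common subsequence of $c_s$ and $c_{s'}$ has length at most $\beta/(YR)^2$.
\item[(P3)] Every element lies in at most $K=2^{(\log\lambda)^{O(1)}}$ blocks, and $|\B|\le(K+2)N/\beta$. Every set $U\subseteq[N]$ with $|U|\le N/\beta^2$ meets at least $|U|$ blocks.
\end{description}
In particular, $K\le\nu$ and $|\B|\le N$. Let $T$ be the largest integer with $w^T\le N/\beta^2$, and put $k_j=w^{T-j}$ for $0\le j\le T$. Then $1\le T\le\nu$, $w^T\le n$, and $N/k_0<w\beta^2$.
\begin{description}
\item[(P4)] For every $1\le j\le T$:
\begin{enumerate}
\item[(a)] $|A_j(a)|\le\Delta|\B|/k_j$ for every $a\in[P]$;
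\item[(b)] each block belongs to $A_j(a)$ for at most $\Delta P/k_j$ values of $a$;
\item[(c)] for every set of at least $k_j$ blocks, fewer than $k_j$ values of $a$ have $A_j(a)$ disjoint from that set.
\end{enumerate}
\end{description}
Finally, let $J=\lceil\log(CN^2/k_0^2)\rceil=O(\lambda^8)$, where $C\ge1$ is the absolute constant in the next property. Note that $J\le\nu$. We write $e_i(F,U)$ for the number of edges of $G_i$ between a set $F$ on the left and a set $U$ on the right.
\begin{description}
\item[(P5)] For every $1\le i\le J$, the graph $G_i$ has maximum degree at most $C2^i$, and for all $F$ and $U$:
\begin{enumerate}
\item[(a)] $e_i(F,U)\le C\big(2^i|F||U|/N+\sqrt{2^i|F||U|}\big)$;
\item[(b)] if $e_i(F,U)=0$, then $2^i|F||U|\le CN^2$.
\end{enumerate}
\end{description}

We call a record written in stage $j$ \emph{timely} if its rank is at most $k_{j-1}$, and \emph{late} otherwise. Every record is thus timely, late, or part of the opening.

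\begin{claim}\label{claim:main}
Fix a linear order on $[N]$ and an integer $1\le u\le N$. The following bounds hold in total over the lists of all seeds.
\begin{itemize}
\item The openings contain $O(NJ^2)$ records, of which $O(2^Ju)$ have rank at most $u$.
\item There are at most $(1+O(1/\lambda))\,|\Sigma|\ln n$ timely records, of which $O(|\Sigma|\log(2u))$ have rank at most $u$.
\item There are at most $2(K+2)N$ late records, of which at most $\nu mu^2$ have rank at most $u$.
\end{itemize}
\end{claim}

\begin{proof}
We treat the three kinds of records in turn.

\medskip\noindent\textbf{Records in the opening.}
Each element occurs in at most $C2^i$ of the $i^{\text{th}}$ segments. Summing over $i$ gives the bound $O(2^Ju)$. This also shows that the first segments have $O(N)$ entries in total, and that the $i^{\text{th}}$ segments have at most $CN$ entries of rank at most $N/2^i$.

Now let $i\ge2$, and let $k$ be one of the $i$ numbers $N/2^i,N/2^{i-1},\ldots,N/2$. Let $F$ be the set of seeds whose $i^{\text{th}}$ segment contains a record with rank in $(k,2k]$. The preceding segment of such a seed avoids $U_k$, so $e_{i-1}(F,U_k)=0$. By (P5b), we have $2^i|F|\cdot2k\le4CN^2$. By (P5a), the number of these records is at most $e_i(F,U_{2k})=O(N)$. Summing over $k$ and $i$ gives $O(NJ^2)$.

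\medskip\noindent\textbf{Timely records.}
Fix a stage $j$, and let $\tau_j$ be the average, over all seeds, of the number of timely records of rank at most $u$ in stage $j$. For $a\in[P]$, let $X(a)$ be the number of elements of rank at most $\min\{u,k_{j-1}\}$ in the union of the blocks of $A_j(a)$. Call these elements \emph{candidates}. Clearly $X(a)\le u$. By (P3) and (P4b),
\begin{equation}\label{eq:candidates}
\mathbb{E}_a[X(a)]\le\min\{u,k_{j-1}\}\cdot\frac{K\Delta}{k_j}\le Z\cdot\min\Big\{\frac{u}{k_j},\,w\Big\}.
\end{equation}

Fix $a$, and let $x$ be the $i^{\text{th}}$ largest candidate. If a larger candidate $y$ has $h(y)<h(x)$, then $y$ is written in an earlier round than $x$, and $x$ is not a record in this stage. The set of candidates does not depend on $h$. Hence, by (P1), $x$ is a record in stage $j$ with probability at most $1/i+5/R$ over $h$. Summing over the candidates and averaging over $a$,
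\[
\tau_j\le\mathbb{E}_a\big[H_{X(a)}\big]+\frac{5Zw}{R}\le\mathbb{E}_a\big[H_{X(a)}\big]+1 .
\]
Since $H_X\le1+\ln(1+X)$, Jensen's inequality and \eqref{eq:candidates} give $\mathbb{E}_a[H_{X(a)}]\le\ln(Zw)+2$. We also have $H_{X(a)}\le H_u$ and, trivially, $\tau_j\le\mathbb{E}_a[X(a)]$. Therefore
\begin{equation}\label{eq:stage}
\tau_j\le\min\Big\{\ln(Zw)+3,\ \ H_u+1,\ \ \frac{Zu}{k_j}\Big\}.
\end{equation}

Taking $u=N$ and using the first bound in \eqref{eq:stage}, the average number of timely records is at most
\[
T\big(\ln w+\ln Z+3\big)\le\Big(1+\frac{\ln Z+3}{\ln w}\Big)\ln n=\big(1+O(1/\lambda)\big)\ln n .
\]
For general $u$, the third bound in \eqref{eq:stage} shows that the stages with $k_j\ge wu$ contribute at most $2Z/w\le1$ together. There are at most $2+\log_wu$ other stages. By the first two bounds, they contribute at most
\[
2(H_u+1)+(\log_wu)\big(\ln(Zw)+3\big)=O(\log(2u)).
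\]

\medskip\noindent\textbf{Late records.}
Say that a seed is \emph{late at stage $j$} if its list contains no element of $U_{k_{j-1}}$ before stage $j$. Only such a seed can have a late record in stage $j$. We first show that
\begin{equation}\label{eq:late}
\text{at most } mk_{j-1}\text{ seeds are late at stage } j.
\end{equation}
For $j=1$, a late seed has no neighbor in $U_{k_0}$ in the graph $G_J$. By (P5b) and the choice of $J$, there are at most $CN^2/(2^Jk_0)\le k_0$ such seeds. For $j\ge2$, the set $U_{k_{j-1}}$ meets at least $k_{j-1}$ blocks by (P3). If $(a,h)$ is late at stage $j$, then $A_{j-1}(a)$ contains none of these blocks. By (P4c), this leaves fewer than $k_{j-1}$ choices for $a$, which proves \eqref{eq:late}.

A late record of rank at most $u$ can occur in stage $j$ only if $k_{j-1}<u$. In that case at most $mu$ seeds are late, and each has at most $u$ such records. Summing over the $T\le\nu$ stages gives the bound $\nu mu^2$.

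To count all late records, we use the following standard second-moment bound.

\begin{obs}\label{obs:overlap}
Let $Q_1,\ldots,Q_f$ be subsets of a set of size at most $\beta$, any two of which share at most $\beta/Y^2$ elements. Then $\sum_i|Q_i|\le\beta+f\beta/Y$.
\end{obs}
\begin{proof}
Put $M=\sum_i|Q_i|$, and let $\deg(x)$ be the number of sets containing $x$. By the Cauchy--Schwarz inequality,
\[
M^2\le\beta\sum_x\deg(x)^2=\beta\sum_{i,i'}|Q_i\cap Q_{i'}|\le\beta M+f^2\beta^2/Y^2.
\]
If $M>\beta$, this gives $(M-\beta)^2\le M(M-\beta)\le(f\beta/Y)^2$.
\end{proof}

For a seed $s$ and a block $B$, let $Q_{s,B}\subseteq B$ be the set of late records of $s$ that are written for $B$. Let $f_B$ be the number of seeds with $Q_{s,B}\ne\emptyset$. If $s=(a,h)$ is such a seed, then there is a stage $j$ at which $s$ is late and $B\in A_j(a)$. By \eqref{eq:late} and (P4a),
\begin{equation}\label{eq:visits}
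\sum_{B\in\B}f_B\le\sum_{j=1}^Tmk_{j-1}\cdot\frac{\Delta|\B|}{k_j}=T\Delta mw|\B|\le Y|\B|.
\end{equation}

The first stage in which $s$ selects $B$ writes every element of $B$. Hence all the records in $Q_{s,B}$ belong to that stage. Consider distinct seeds $s=(a,h)$ and $s'=(a',h')$. For $r,r'\in[R]$, let
\[
W_{r,r'}=\{x\in Q_{s,B}\cap Q_{s',B}: h(x)=r\text{ and }h'(x)=r'\}.
\]
In the list of $s$, the records in $W_{r,r'}$ are written for the same block, in the same round of the same stage. They therefore appear in the ordering induced by $c_s$. Being records, they also appear in increasing order. Thus $c_s$ arranges $W_{r,r'}$ in increasing order, and by the same argument so does $c_{s'}$. By (P2), we get $|W_{r,r'}|\le\beta/(YR)^2$. Summing over $r$ and $r'$ gives $|Q_{s,B}\cap Q_{s',B}|\le\beta/Y^2$.

We now apply Observation~\ref{obs:overlap} inside each block. By \eqref{eq:visits} and (P3), the number of late records is at most
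\[
\sum_{B\in\B}\Big(\beta+\frac{f_B\,\beta}{Y}\Big)\le2\beta|\B|\le2(K+2)N.\qedhere
\]
\end{proof}

The contention bound of Theorem~\ref{thm:main} follows. Every record of a member of $\Pi$ is a record of the corresponding list, so Claim~\ref{claim:main} gives
\[
\Cont(\Pi)\le\big(1+O(1/\lambda)\big)(p+m)\ln n+O\big(N(J^2+K)\big).
\]
Here $m\ln n=o(n)$, $N<4n$, and $J^2+K=2^{(\log\lambda)^{O(1)}}=2^{(\log\log\log n)^{O(1)}}$.

As for the running time, there are at most $N$ seeds, and each list has length at most $JN+TKN$. Once the ingredients are available, all lists and their induced permutations can be written down in $\poly(n)$ time.

\subsection{Explicit Construction of the Ingredients}\label{sec:ingredients}

\paragraph{The hash family.}
We shorten the input by fingerprinting and then apply a function of limited independence. The analysis by truncated inclusion--exclusion is the usual one \cite{EGLNV98,Ind01}.

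Let $L=\log R$ and $\kappa=6(L+1)$, and let $\F$ be the field with $R^4=2^{4L}$ elements. For $x\in[N]$ with bits $x_0,\ldots,x_{\nu-1}$ and for $\alpha\in\F$, put $\varphi_\alpha(x)=\sum_ix_i\alpha^i$. A member $h$ of $\Hash$ is specified by an element $\alpha\in\F$ and a polynomial $g$ over $\F$ of degree at most $\kappa$. The value $h(x)$ is given by the first $L$ bits of $g(\varphi_\alpha(x))$. Thus $m=R^{4(\kappa+2)}=2^{O(\lambda^8)}$.

To verify (P1), suppose first that $|S|\le R$. The map $\varphi_\alpha$ fails to be injective on $S\cup\{x\}$ with probability at most $R^2\nu/R^4\le1/R$. Fix an $\alpha$ for which it is injective, and condition on $h(x)=r$. The events $\{h(y)<r\}$, for $y\in S$, are then $\kappa$-wise independent, and each has probability $\theta=r/R$.

Let $S'\subseteq S$ have size $b$, where $b\theta\le L+1$. As $\kappa$ is even, the Bonferroni inequalities give
\[
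\Pr\big[h(y)\ge r\text{ for all }y\in S'\big]\le\sum_{i=0}^{\kappa}(-1)^i\binom bi\theta^i\le(1-\theta)^b+\binom b\kappa\theta^\kappa\le(1-\theta)^b+\frac1R .
\]
The second step is the lower Bonferroni inequality for $b$ fully independent events. The third uses $\binom b\kappa\theta^\kappa\le(eb\theta/\kappa)^\kappa\le2^{-\kappa}$.

If $|S|\theta\le L+1$, take $S'=S$. Otherwise choose $S'$ with $L\le b\theta\le L+1$, so that $(1-\theta)^b\le1/R$. In both cases, the conditional probability that $h(y)\ge r$ for all $y\in S$ is at most $(1-\theta)^{|S|}+2/R$. The value $h(x)$ is uniform, and
\[
\frac1R\sum_{r=0}^{R-1}\Big(1-\frac rR\Big)^{|S|}\le\frac1R+\frac1{|S|+1}.
\]
So the probability in (P1) is at most $1/(|S|+1)+4/R$. If $|S|>R$, we apply this bound to a subset of size $R$ and obtain at most $5/R$.

\paragraph{The block code.}
We split the symbols into groups and let a codeword of large Hamming distance choose, for each group, one of several permutations with short common subsequences. This is a one-stage variant of the construction and analysis in \cite{GHK24}, which builds on \cite{GW23}. We give the details because we need groups of growing size.

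Let $\rho$ be the least prime with $\rho\ge(\nu+2)(YR)^2$, and put $\beta=\rho^3$. Then $w\le\beta\le2^{O(\lambda^8)}$. Identify $\F_\rho$ with $[\rho]$, and $[\beta]$ with $\F_\rho^3$. For a seed $s\in[N]$, let $g_s$ be the polynomial over $\F_\rho$ of degree less than $\nu$ whose coefficients are the bits of $s$. The permutation $c_s$ lists the triples $(z,x,y)$ in lexicographic order of
\[
\big(z,\ g_s(z)x+y,\ x\big).
\]

Consider a common subsequence of $c_s$ and $c_{s'}$, where $s\ne s'$, and split it according to $z$. Fewer than $\nu$ values of $z$ satisfy $g_s(z)=g_{s'}(z)$, and each of them contributes at most $\rho^2$ symbols. For any other $z$, the map
\[
(x,y)\mapsto\big(g_s(z)x+y,\ g_{s'}(z)x+y\big)\in[\rho]^2
\]
is injective, and both of its coordinates are nondecreasing along the common subsequence. Their sum as integers is thus strictly increasing, so this $z$ contributes fewer than $2\rho$ symbols. The total length is at most $(\nu+2)\rho^2\le\beta/(YR)^2$, which is (P2).

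\paragraph{The blocks.}
We use the lossless expanders of Capalbo, Reingold, Vadhan, and Wigderson, with error parameter $1/2$. What matters is that their degree depends only on the ratio between the two sides.

\begin{fact}[\cite{CRVW02}]\label{fact:crvw}
There is an absolute constant $c$ with the following property. For all integers $2\le t\le\nu$, one can construct in $\poly(2^\nu)$ time a bipartite multigraph with $2^\nu$ left vertices, $2^{\nu-t}$ right vertices, and left degree $K$, where $2\le K\le2^{c(\log t)^c}$, in which every left set $U$ of size at most $2^{\nu-t-c(\log t)^c}$ has at least $K|U|/2$ neighbors.
\end{fact}

Apply this with $t=\lfloor\log\beta\rfloor$. As $\lambda^4\le t=O(\lambda^8)$, we have $t\le\nu$, $K=2^{(\log\lambda)^{O(1)}}$, and $c(\log t)^c\le t$. The expansion therefore holds for all sets of size at most $N/\beta^2$.

Partition the neighborhood of each right vertex into as few parts of size at most $\beta$ as possible, and let $\B$ be the family of all these parts. Every element lies in at least one and at most $K$ blocks, and
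\[
|\B|\le\frac N{2^t}+\frac{KN}\beta\le\frac{(K+2)N}{\beta}.
\]
A set meets at least as many blocks as it has neighbors. This proves (P3).

\paragraph{The selectors.}
Following Wigderson and Zuckerman \cite{WZ99}, we join two objects when an extractor can map them to the same output. The extractors of Raz, Reingold, and Vadhan extract all of the min-entropy of a $\nu$-bit source, with error $1/4$, using $O(\log^3\nu)$ additional bits. We need only the following consequence.

\begin{fact}[\cite{RRV02}]\label{fact:rrv}
There is an integer $D=2^{O(\log^3\nu)}$ such that, for every power of two $2\le k\le2^\nu$, one can construct in $\poly(2^\nu)$ time a map $E\colon[2^\nu]\times[D]\to[k]$ satisfying $|E(S\times[D])|\ge3k/4$ whenever $|S|\ge k$.
\end{fact}

Put $\Delta=8D^2$. For $j=T$ we have $k_T=1$, and the choice $A_T(a)=\B$ satisfies (P4). For $j<T$, apply Fact~\ref{fact:rrv} with $k=k_j$, and identify each of $[P]$ and $\B$ with a subset of $[N]$. Say that $v$ \emph{reaches} $z\in[k]$ if $z\in E(\{v\}\times[D])$. Call $z$ \emph{heavy} if it is reached by more than $8DP/k$ elements of $[P]$ or by more than $8D|\B|/k$ blocks. At most $k/4$ outputs are heavy.

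Let $A_j(a)$ consist of the blocks $B$ for which some output that is not heavy is reached by both $a$ and $B$. Properties (P4a) and (P4b) hold because every input reaches at most $D$ outputs. For (P4c), take any $k$ values of $a$ and any $k$ blocks. Each of these two sets reaches at least $3k/4$ outputs, so at least $k/2$ outputs are reached by both. One of them is not heavy, and hence one of the chosen blocks lies in $A_j(a)$ for one of the chosen values of $a$.

\paragraph{The opening graphs.}
We use the Ramanujan graphs of Lubotzky, Phillips, and Sarnak, passing to the bipartite double cover when the graph is not already bipartite.

\begin{fact}[\cite{LPS88}]\label{fact:lps}
Let $q$ and $r$ be distinct primes congruent to $1$ modulo $4$, with $q>2\sqrt r$. One can construct in $\poly(q)$ time an $(r+1)$-regular bipartite graph with $v=q(q^2-1)/2$ vertices on each side, whose biadjacency matrix has second singular value at most $2\sqrt r$.
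\end{fact}

By the prime number theorem for arithmetic progressions, there are primes $q,r_1,r_2,\ldots$, all congruent to $1$ modulo $4$, with $N\le v=O(N)$ and $2^i\le r_i=O(2^i)$. For $i\le J$ we have $r_i=n^{o(1)}$, so Fact~\ref{fact:lps} applies to $q$ and $r_i$, and these primes can be found by direct search. Let $G_i$ be the subgraph induced by $N$ vertices from each side. The expander mixing lemma gives
\[
\Big|e_i(F,U)-\frac{(r_i+1)|F||U|}{v}\Big|\le2\sqrt{r_i|F||U|}.
\]
This implies (P5a). If $e_i(F,U)=0$, it gives $r_i|F||U|\le4v^2$, which implies (P5b). The resulting constant $C$ does not depend on $J$.

\subsection{Comparison with the Construction of Anderson and Woll}

Anderson and Woll \cite{AW97} choose the permutations independently at random, prove a tail bound for one linear order, and take a union bound over all $n!$ orders. Since $\ln(n!)$ is as large as the expected number of records, this union bound costs a constant factor. In our analysis, the main term comes from the expectation bounds \eqref{eq:candidates} and \eqref{eq:stage}, which hold for every order, so no such loss occurs.

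Our explicit ingredients have losses of their own, and these are absorbed in two ways. The factor $Z$ enters the main term only as an additive $\ln Z$ per stage, which is negligible next to $\ln w$. The factor $Y$ in \eqref{eq:visits} is cancelled by the distance of the block code. Larger distance requires larger blocks, but the block size affects the final bound only through $J$ and $K$, both of which grow slowly with $\beta$.

\section{$d$-Contention of the Family}

It remains to prove the last assertion of Theorem~\ref{thm:main}, so let $p=n$. We first note that, for every linear order on $[n]$ and every $0\le u\le n$,
\begin{equation}\label{eq:top}
\text{the members of $\Pi$ have } O\big(n\log(2+u)\big)\text{ records of rank at most $u$ in total.}
\end{equation}
This is trivial for $u=0$, and for $u>n^{1/3}$ it follows from $\Cont(\Pi)=O(n\log n)$. For $1\le u\le n^{1/3}$, Claim~\ref{claim:main} gives the bound
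\[
O(2^Ju)+O(|\Sigma|\log(2u))+\nu mu^2 .
\]
Since $2^J$ and $\nu m$ are $n^{o(1)}$, the first and last terms are $o(n)$. As $|\Sigma|\le2n$, this proves \eqref{eq:top}.

We pass from records to $d$-records by the sampling argument of Clarkson and Shor \cite{CS89}. Fix a linear order on $[n]$ and an integer $1\le d\le n$. Form a set $S\subseteq[n]$ by including each element independently with probability $1/d$. Define a new order by moving the elements of $S$ above all other elements, keeping their relative order.

Let $x$ be a $d$-record of some $\pi\in\Pi$ under the original order. With probability at least
\[
\frac1d\Big(1-\frac1d\Big)^{d-1}\ge\frac1{ed},
\]
the set $S$ contains $x$ and none of the larger entries that precede $x$ in $\pi$. (For $d=1$ this probability is $1$.) In that event, $x$ is a record of $\pi$ of rank at most $|S|$ under the new order. By \eqref{eq:top} and Jensen's inequality, the total number of $d$-records under the original order is at most
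\[
ed\cdot O\big(n\cdot\mathbb{E}[\log(2+|S|)]\big)=O\big(nd\log(2+n/d)\big)=O\big(nd\log(2n/d)\big).
\]
This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have shown that the least contention of $n$ permutations of $[n]$ is $(1+o(1))\,n\ln n$, and that a family attaining this bound can be computed in polynomial time. The same family has $d$-contention of optimal order for every $d$.

Our bounds are asymptotic, and the construction takes effect only for very large $n$. A simple family that also performs well at practical sizes would be valuable. We leave open whether $p$ explicit permutations can have contention $O(n+p\log n)$ for all $p$, and whether optimal contention can be achieved when each entry of each permutation must be computable in $\mathrm{polylog}(n)$ time.

\end{document}
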